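\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hs}{\mathcal{H}_s}
\newcommand{\Hd}{\mathcal{H}'_s}
\newcommand{\F}{\mathcal{F}}
\newcommand{\law}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Short proofs of the uniform limit theorems for the integrated
periodogram of weakly dependent time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the uniform strong law and the uniform central limit
theorems of Bardet, Doukhan and Le\'on for the integrated periodogram. The
strong law follows from dominated convergence. Under $\eta$-weak dependence, a
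telescoping sum and a variance bound replace Bernstein's blocks; they need a
weaker decay condition and give a better rate. The causal theorem is false as
originally printed. We correct its hypotheses and reduce it directly to the
central limit theorem for martingales.
\end{abstract}
{\small\it Key words: Periodogram, Weak dependence, Lindeberg method, Whittle
estimate.}

\section{Introduction}
Whittle's estimate minimizes an integral of the periodogram against a weight
which depends on the parameter. Its asymptotic theory, due to Hannan (1973) for
linear processes and to Rosenblatt (1985) under strong mixing, thus calls for
limit theorems which are uniform in the weight. Dahlhaus (1988) and Mikosch and
Norvai\v{s}a (1997) obtained such theorems under entropy conditions. Bardet,
Doukhan and Le\'on (2008a), cited below as BDL, obtained them on Sobolev balls
for weakly dependent series, causal or not. Our aim is to simplify the proofs of
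their three uniform limit theorems. We keep their numbering and always refer to
the arXiv version of January 2007.

Throughout, $X=(X_j)_{j\in\Z}$ is real, centered and stationary up to order
four. We write $R(\ell)=\E X_0X_\ell$, and $\kappa_4(i,j,k)$ is the joint
cumulant of $X_0,X_i,X_j,X_k$. The standing hypothesis is

\medskip\noindent{\bf Assumption M:}\quad
$\displaystyle \gamma=\sum_{\ell\in\Z}R(\ell)^2<\infty$\quad and\quad
$\displaystyle \kappa_4=\sum_{i,j,k\in\Z}|\kappa_4(i,j,k)|<\infty$.

\medskip\noindent
Then $X$ has a spectral density $f\in\LL^2$, and we compare
\[
J_n(g)=\int_{-\pi}^{\pi}g(\lambda)\,\frac1{2\pi n}
\Big|\sum_{j=1}^nX_je^{-ij\lambda}\Big|^2d\lambda
\qquad\mbox{with}\qquad J(g)=\int_{-\pi}^{\pi}g(\lambda)f(\lambda)\,d\lambda .
\]

For the strong law, BDL bound the fluctuations of $J_n$ in a Hilbert norm. We
observe that every empirical covariance is dominated by the empirical variance,
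so that a scalar strong law is enough.

For non causal series, BDL invoke the main theorem of a separate article
(Bardet {\it et al.}, 2008b), proved with Bernstein's blocks. The related
theorems of Doukhan and Wintenberger (2007) and of Bardet, Doukhan, Lang and
Ragache (2008) also use blocks, together with a moment inequality of order
greater than two for partial sums. We use Lindeberg's method one term at a time,
an idea found in Rio (1995), Dedecker and Rio (2000) and Neumann (2013). The
point here is that, after truncation, the Taylor remainder is at most a bounded
factor times the \emph{square} of a short sum, and Assumption M already controls
such squares. No further moment inequality is needed.

For causal series, BDL invoke the theorem of Dedecker and Rio (2000). Here the
printed statement cannot be kept: we give counterexamples, and prove a corrected
statement by a short martingale decomposition. Apart from textbook facts, the
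only result we borrow is the following one, and it serves only in the causal case
(Billingsley, 1961; Ibragimov, 1963): {\it if $(D_j)$ is a stationary ergodic
sequence of square integrable martingale differences, then
$n^{-1/2}\sum_{j=1}^nD_j\law\mathcal N(0,\E D_0^2)$.}

Section \ref{s2} states the theorems, and Section \ref{s3} recalls their use for
Whittle's estimate. The proofs are in Section \ref{s4}. They rely on two lemmas
about general sequences, proved in Section \ref{s5}.

\section{Uniform limit theorems}\label{s2}
\subsection{Notations}
Fix $s>1/2$. Let $\Hs$ be the space of real functions
$g(\lambda)=\sum_{\ell\in\Z}g_\ell e^{i\ell\lambda}$ with
$\|g\|_{\Hs}^2=\sum_\ell(1+|\ell|)^{2s}|g_\ell|^2<\infty$, and let $\Hd$ be its
dual. Put
\[
a_0(g)=g_0,\quad w_0=1,\qquad a_\ell(g)=g_\ell+g_{-\ell},\quad
w_\ell=2(1+\ell)^{-2s}\quad(\ell\ge1).
\]
Then $\sum_{\ell\ge0}a_\ell(g)^2/w_\ell\le\|g\|_{\Hs}^2$, with equality for even
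$g$. Hence a functional $g\mapsto\sum_{\ell\ge0}a_\ell(g)t_\ell$ has squared norm
$\sum_{\ell\ge0}w_\ell t_\ell^2$ in $\Hd$. The functionals $J$, $J_n$ and
$Z_n=\sqrt n\,(J_n-J)$ are of this form, and their coordinates $t_\ell$ are
respectively
\[
R(\ell),\qquad \widehat R_n(\ell)=\frac1n\sum_{\ell<j\le n}X_jX_{j-\ell},\qquad
z_n(\ell)=\sqrt n\,\big(\widehat R_n(\ell)-R(\ell)\big).
\]
Finally set
\[
Y_{j,\ell}=X_jX_{j-\ell}-R(\ell),\qquad
\sigma_{k,\ell}=\sum_{r\in\Z}\E Y_{0,k}Y_{r,\ell},\qquad
\Gamma(g,h)=\sum_{k,\ell\ge0}a_k(g)a_\ell(h)\sigma_{k,\ell}.
\]
By Lemma \ref{l1} below, $(\sigma_{k,\ell})$ is a covariance matrix with bounded
entries. Since $\sum w_\ell<\infty$, a centered Gaussian sequence with this
covariance gives the coordinates of a random element $Z$ of $\Hd$, whose
covariance is $\Gamma$. All these functionals see only the even part of $g$. For
even $g$ and $h$, Parseval's identity and (\ref{cum}) below give the expression
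used in BDL,
\[
\Gamma(g,h)=4\pi\int_{-\pi}^{\pi}ghf^2\,d\lambda+2\pi\int_{-\pi}^{\pi}
\int_{-\pi}^{\pi}g(\lambda)h(\mu)f_4(\lambda,-\mu,\mu)\,d\lambda\,d\mu,
\]
where $f_4(\lambda,\mu,\nu)=(2\pi)^{-3}\sum_{j,k,\ell}\kappa_4(j,k,\ell)
e^{i(j\lambda+k\mu+\ell\nu)}$.

\subsection{Uniform strong law of large numbers}
\begin{theo}\label{t1}
Under Assumption M, $\|J_n-J\|_{\Hd}\to0$ almost surely.
\end{theo}

\subsection{Uniform central limit theorems}
\subsubsection{Causal time series}
Let $\mathcal B_0=\sigma(X_j,\ j\le0)$.
\begin{theo}\label{t2}
Let $X$ be strictly stationary and ergodic, and satisfy Assumption M. Suppose
that, for each $\ell\ge0$,
\begin{equation}\label{proj}
\sum_{k\ge0}Y_{0,\ell}\,\E(Y_{k,\ell}\mid\mathcal B_0)\quad
\mbox{converges in }\LL^1 .
\end{equation}
Then $Z_n\law Z$ in $\Hd$.
\end{theo}

\paragraph{Remark} Condition (\ref{proj}) is that of Dedecker and Rio (2000). It
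holds when $\sum_k\E|Y_{0,\ell}\E(Y_{k,\ell}\mid\mathcal B_0)|<\infty$, which is
what BDL verify, up to a shift of time, for their linear, mixing and
$\theta$-weakly dependent examples. Their printed hypotheses differ from ours in
three ways, apart from a nonsingularity condition which we do not need.

To discuss them, let $X_j=e_j\sqrt{1+\zeta_j}$. Here the $e_j$ are independent
fair signs, and $(\zeta_j)$ is a strictly stationary, centered, uncorrelated
sequence independent of them, with $|\zeta_j|\le1$ and $\E\zeta_0^2>0$. The
functions $R(\cdot)$ and $\kappa_4(\cdot,\cdot,\cdot)$ vanish outside the origin,
so Assumption M holds. The matrix $(\sigma_{k,\ell})$ is diagonal with positive
diagonal entries, and $z_n(0)=n^{-1/2}\sum_{j=1}^n\zeta_j$.
\begin{enumerate}
\item BDL print the absolute value outside the expectation. Their series is then
$\sum_k|\E Y_{0,\ell}Y_{k,\ell}|$, which is always finite under Assumption M.
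This is not enough, even for ergodic $X$: take for $\zeta$ a multiple of the
bounded, ergodic, pairwise independent sequence of Bradley and Pruss (2009),
which violates the central limit theorem.
\item BDL omit ergodicity. Take $\zeta_j=Ue'_j$, with new independent fair signs
$e'_j$ and an independent $U$ uniform on $\{0,1\}$. All terms of (\ref{proj})
with $k\ge1$ vanish. Yet $z_n(0)=0$ with probability at least $1/2$, so the
conclusion fails.
\item BDL allow each lag its own $\sigma$-algebra, possibly smaller than the past
of $X$. We make no claim in that generality. Their proof asserts that the
projective criterion passes to linear combinations of lags, but the criterion is
quadratic in $Y$ and the cross terms are not estimated. Our proof avoids this
step.
\end{enumerate}

\subsubsection{Non causal time series}
Following Doukhan and Louhichi (1999), $X$ is called $\eta$-weakly dependent if
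there is a sequence $\eta_r\to0$ such that
\begin{equation}\label{eta}
\big|\cov\big(F(X_{i_1},\dots,X_{i_u}),G(X_{j_1},\dots,X_{j_v})\big)\big|\le
\big(u\,\|G\|_\infty\Lip F+v\,\|F\|_\infty\Lip G\big)\,\eta_r
\end{equation}
for all bounded Lipschitz $F,G$ and all
$i_1\le\dots\le i_u<i_u+r\le j_1\le\dots\le j_v$. Lipschitz constants are taken
for the $\ell^1$ norm.

\begin{theo}\label{t3}
Let $X$ be $\eta$-weakly dependent and satisfy Assumption M. Suppose that
\[
\sup_j\E|X_j|^m<\infty\quad\mbox{and}\quad\eta_r=O(r^{-\alpha}),\qquad
\mbox{with}\quad m>4,\quad\alpha>\frac{2m-1}{m-4}.
\]
Then $Z_n\law Z$ in $\Hd$. Moreover, set
\[
\rho_0=\frac{\alpha(m-4)-2m+1}{2(m+1+\alpha m)},\qquad
b=\frac{3m+2}{2(m+1+\alpha m)},\qquad
\rho=\min\Big(\rho_0\,,\ \frac{2s-1}{2s+1}\,(\rho_0+b)\Big).
\]
If $g\in\Hs$, if $\phi\in\mathcal C^3(\R)$ has bounded derivatives of orders
$1,2,3$, and if $N\sim\mathcal N(0,1)$, then
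\begin{equation}\label{rate}
\big|\E\phi(Z_n(g))-\E\phi\big(\Gamma(g,g)^{1/2}N\big)\big|\le Cn^{-\rho}.
\end{equation}
\end{theo}

\paragraph{Remark} BDL also require $\alpha>3$, and their exponent is
$\rho_0\,t/(t+3)$ for a certain $t\le s-1/2$, which is less than $\rho$. For
$g(\lambda)=\cos\ell\lambda$ we may take $s$ as large as we wish, so that
$\rho=\rho_0$. This recovers their rate for a single empirical covariance.

\section{Application to parametric estimation}\label{s3}
For completeness we recall the classical deduction (Hannan, 1973; BDL,
Section 3). Let $\mathcal K\subset\R^d$ be compact. Let
$(h_\beta)_{\beta\in\mathcal K}$ be distinct positive even functions, bounded in
$\Hs$ and pointwise continuous in $\beta$, with
$\int_{-\pi}^\pi\log h_\beta=0$. Suppose that $f=\sigma^{*2}/h_{\beta^*}$, with
$\sigma^*>0$ and $\beta^*$ interior to $\mathcal K$. Let $\widehat\beta_n$
minimize $J_n(h_\beta)$, and put
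$\widehat\sigma_n^2=J_n(h_{\widehat\beta_n})/2\pi$.

The inequality $x\ge1+\log x$ shows that the continuous function
$J(h_\beta)=\sigma^{*2}\int h_\beta/h_{\beta^*}$ attains its minimum
$2\pi\sigma^{*2}$ only at $\beta^*$. By Theorem \ref{t1} it is the uniform limit
of $J_n(h_\beta)$, so
$(\widehat\beta_n,\widehat\sigma_n^2)\to(\beta^*,\sigma^{*2})$ almost surely.

Suppose further that $h_\beta(\lambda)$ is $\mathcal C^2$ in $\beta$ near
$\beta^*$, with first and second derivatives bounded in $\Hs$, and that
$W^*=\int h_{\beta^*}^{-2}\,\nabla h_{\beta^*}\nabla h_{\beta^*}^{\top}$ is
invertible. Differentiating $\int\log h_\beta=0$ gives
$J(\nabla h_{\beta^*})=0$ and $J(\nabla^2h_{\beta^*})=\sigma^{*2}W^*$. By Taylor's
formula and Theorem \ref{t1}, almost surely for large $n$,
\[
0=\sqrt n\,J_n(\nabla h_{\widehat\beta_n})=Z_n(\nabla h_{\beta^*})+
\big(\sigma^{*2}W^*+o(1)\big)\sqrt n\,(\widehat\beta_n-\beta^*),
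\]
and $J_n(h_{\beta^*})-J_n(h_{\widehat\beta_n})=O(|\widehat\beta_n-\beta^*|^2)$.
Under the assumptions of Theorem \ref{t2} or of Theorem \ref{t3}, therefore,
\[
\sqrt n\,\big(\widehat\beta_n-\beta^*,\ \widehat\sigma_n^2-\sigma^{*2}\big)\law
\Big(-(\sigma^{*2}W^*)^{-1}Z(\nabla h_{\beta^*}),\ \frac1{2\pi}Z(h_{\beta^*})\Big).
\]

\section{Appendix: proofs}\label{s4}
\subsection{Second moments}
The two lemmas of this paragraph use only Assumption M. The computations are
classical and appear in a similar form in Rosenblatt (1985) and in BDL. Put
$K=2\gamma+\kappa_4$ and $A_n(\ell)=n^{-1/2}\sum_{j=1}^nY_{j,\ell}$. Note that
\begin{equation}\label{edge}
A_n(\ell)-z_n(\ell)=\frac1{\sqrt n}\sum_{j=1}^{\ell\wedge n}X_jX_{j-\ell},
\qquad\mbox{so that}\qquad
\E|A_n(\ell)-z_n(\ell)|\le\frac{\ell R(0)}{\sqrt n}.
\end{equation}

\begin{lem}\label{l1}
We have $|\sigma_{k,\ell}|\le K$ and $\E A_n(k)A_n(\ell)\to\sigma_{k,\ell}$.
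Moreover, for all finite $I\subset\Z$ and all $n,p\ge1$,
\begin{equation}\label{var}
\E\Big(\sum_{j\in I}Y_{j,\ell}\Big)^2\le K|I|\qquad\mbox{and}\qquad
\E\sum_{\ell>p}w_\ell\,z_n(\ell)^2\le Cp^{1-2s},
\end{equation}
where $C$ depends only on $s$ and $K$.
\end{lem}
\begin{proof}
By definition of the cumulants,
\begin{equation}\label{cum}
\E Y_{0,k}Y_{r,\ell}=R(r)R(r+k-\ell)+R(r-\ell)R(r+k)+\kappa_4(-k,r,r-\ell).
\end{equation}
The Cauchy--Schwarz inequality gives $\sum_r|\E Y_{0,k}Y_{r,\ell}|\le K$, and all
the claims but the last follow. Next, $z_n(\ell)$ has variance at most $K$ and
mean $-(\ell\wedge n)R(\ell)/\sqrt n$. Thus
$\E z_n(\ell)^2\le K+\ell R(\ell)^2$. Multiply by $w_\ell$ and sum over $\ell>p$.
\end{proof}

\begin{lem}\label{l2}
If $(z_n(\ell))_{\ell\le p}\law\mathcal N\big(0,(\sigma_{k,\ell})_{k,\ell\le p}\big)$
for every $p$, then $Z_n\law Z$ in $\Hd$.
\end{lem}
\begin{proof}
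Let $F$ be bounded and Lipschitz on $\Hd$. By Lemma \ref{l1}, deleting the
coordinates $\ell>p$ changes $\E F(Z_n)$ and $\E F(Z)$ by $O(p^{1/2-s})$,
uniformly in $n$. Let $n\to\infty$, then $p\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Fix $\ell$; we use Rajchman's argument along the squares. For
$k^2\le n<(k+1)^2$,
\[
\frac1n\Big|\sum_{j=1}^nY_{j,\ell}\Big|\le U_k:=\frac1{k^2}\Big(
\Big|\sum_{j=1}^{k^2}Y_{j,\ell}\Big|+\sum_{j=k^2+1}^{k^2+2k}|Y_{j,\ell}|\Big),
\]
and $\|U_k\|_2\le3\sqrt K/k$ by (\ref{var}). Hence $\sum_kU_k^2<\infty$ almost
surely. With (\ref{edge}), this shows that almost surely
$\widehat R_n(\ell)\to R(\ell)$ for all $\ell$. The Cauchy--Schwarz inequality
gives $|\widehat R_n(\ell)-R(\ell)|\le\widehat R_n(0)+R(0)$, and the right side
is bounded in $n$ because it converges. Since $\sum w_\ell<\infty$, dominated
convergence yields
\[
\|J_n-J\|_{\Hd}^2=\sum_{\ell\ge0}w_\ell\big(\widehat R_n(\ell)-R(\ell)\big)^2
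\longrightarrow0
\]
almost surely.\qed

\subsection{Proof of Theorem \ref{t2}}
Realize $X$ on $\R^\Z$, with shift $T$. Lemma \ref{l3} below, applied with
$\F=\mathcal B_0$, gives $Y_{0,\ell}=D_\ell+H_\ell-H_\ell\circ T$ with
$\E D_\ell^2=\sigma_{\ell,\ell}$. Thus
\[
A_n(\ell)=\frac1{\sqrt n}\sum_{j=1}^nD_\ell\circ T^j+
\frac{H_\ell\circ T-H_\ell\circ T^{n+1}}{\sqrt n},
\]
and the last term tends to $0$ in probability by stationarity. The sequences
$(D_\ell\circ T^j)_j$ are martingale differences for the same filtration. The
Billingsley--Ibragimov theorem applies to their linear combinations, so
$(A_n(\ell))_{\ell\le p}$ is asymptotically centered normal with covariance
$(\E D_kD_\ell)$.

Now $A_n(\ell)^2$ converges in law, and its mean tends to the mean
$\sigma_{\ell,\ell}$ of the limit. It is therefore uniformly integrable
(Billingsley, 1999, Theorem 3.6), and so are the products $A_n(k)A_n(\ell)$.
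Hence $\E D_kD_\ell=\lim\E A_n(k)A_n(\ell)=\sigma_{k,\ell}$. We conclude by
(\ref{edge}) and Lemma \ref{l2}.\qed

\subsection{Proof of Theorem \ref{t3}}
Write $a_\ell=a_\ell(g)$ and $\tau^2=\Gamma(g,g)$. We shall prove that, for every
integer $p\ge1$ and every real $M\ge1$,
\begin{equation}\label{main}
|\E\phi(Z_n(g))-\E\phi(\tau N)|\le C\varepsilon,\qquad
\varepsilon=p^{1/2-s}+\sqrt n\,M^{2-m}+\frac{pM^2}{\sqrt n}+nM^3p^{-\alpha}.
\end{equation}
Constants may depend on $g,\phi,s,m,\alpha$ and the law of $X$, but not on $n,p,M$
or on time indices. The left side is bounded by Lemma \ref{l1}, so we may assume
$\varepsilon\le1$. Then $pM^2\le\sqrt n$, and multiplying the two middle terms of
$\varepsilon$ gives $pM^{4-m}\le\varepsilon$. By the Cauchy--Schwarz inequality,
$\sum_\ell|a_\ell|\le C$ and $\sum_{\ell>p}|a_\ell|\le Cp^{1/2-s}$.

\paragraph{Truncation.} Let $\bar X_j=(X_j\wedge M)\vee(-M)$. For $q\le4$,
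\begin{equation}\label{trunc}
\E|X_{i_1}\cdots X_{i_q}-\bar X_{i_1}\cdots\bar X_{i_q}|\le
\sum_{k=1}^q\E|X_{i_k}|^q\,\mathbf 1_{\{|X_{i_k}|>M\}}\le CM^{q-m}.
\end{equation}
Put $W_j=\sum_{\ell\le p}a_\ell Y_{j,\ell}$ and
$\bar W_j=\sum_{\ell\le p}a_\ell(\bar X_j\bar X_{j-\ell}-\E\bar X_j\bar X_{j-\ell})$.
Then (\ref{trunc}) gives
\begin{equation}\label{WW}
\E|W_j-\bar W_j|\le CM^{2-m},\qquad|\E W_iW_j-\E\bar W_i\bar W_j|\le CM^{4-m}.
\end{equation}
We apply Lemma \ref{l4} below to $\xi_j=\bar W_j/\sqrt n$, with
$\delta=CM^2/\sqrt n$ and
\[
S_j=\sum_{-4p<i\le j}\xi_i,\qquad V_j=\xi_j^2+2\xi_j(S_{j-1}-S_{j-2p}).
\]
Its hypothesis holds: if $|I|\le4p$, then
$\E(\sum_{j\in I}\bar W_j)^2\le Cp+Cp^2M^{4-m}\le Cp$ by (\ref{var}) and
(\ref{WW}). Moreover, (\ref{var}), (\ref{edge}), (\ref{WW}) and
$|S_0|\le4p\delta$ give, in this order, the four terms of
\[
\E|Z_n(g)-S_n|\le C\big(p^{1/2-s}+p/\sqrt n+\sqrt n\,M^{2-m}+p\delta\big)
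\le C\varepsilon .
\]
Since $\E\xi_j=0$, Lemma \ref{l4} reduces (\ref{main}) to the following bounds
for $1\le j\le n$, where $\phi_j$ is the Gaussian smoothing of $\phi$ defined
there:
\begin{equation}\label{two}
|\cov(\phi_j'(S_{j-2p}),\xi_j)|+|\cov(\phi_j''(S_{j-4p}),V_j)|\le
\frac{C\varepsilon}n,\qquad|n\,\E V_j-\tau^2|\le C\varepsilon .
\end{equation}

\paragraph{The covariances.} For a given lag $\ell$, each $X_i$ enters at most two
of the products $\bar X_j\bar X_{j-\ell}$. So any sum of distinct $\xi_j$'s,
\emph{whatever its length}, is a function of the $X_i$ with Lipschitz constant at
most $CM/\sqrt n$. Each covariance in (\ref{two}) is therefore of the form
(\ref{eta}), with $r=p$ and
\[
u\le4n,\quad\|F\|_\infty\le C,\quad\Lip F\le\frac{CM}{\sqrt n},\qquad
v\le3p,\quad\|G\|_\infty\le\frac{CM^2}{\sqrt n},\quad\Lip G\le\frac{CM}{\sqrt n}.
\]
For $G=V_j$ we used that $V_j$ depends on the $X_i$ with $j-3p<i\le j$, and is the
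product of $\xi_j$ by a factor bounded by $4p\delta\le C$, with Lipschitz constant
at most $CM/\sqrt n$. By (\ref{eta}), both covariances are at most
$C(M^3+pM/\sqrt n)\eta_p\le CM^3p^{-\alpha}\le C\varepsilon/n$.

\paragraph{The variance.} By (\ref{WW}) and $|\sigma_{k,\ell}|\le K$,
\[
n\,\E V_j=\sum_{|r|<2p}\E W_0W_r+O(pM^{4-m}),\qquad
\tau^2=\sum_{r\in\Z}\E W_0W_r+O(p^{1/2-s}).
\]
Let $r\ge2p$ and $k,\ell\le p$. The indices in $Y_{0,k}$ and those in $Y_{r,\ell}$
are at distance at least $r/2$. Using (\ref{trunc}) at the level
$L=M(r/p)^{\alpha/(m-1)}$, and then (\ref{eta}), we get
\[
|\E Y_{0,k}Y_{r,\ell}|\le C(L^{4-m}+L^3r^{-\alpha})
=C(M^{4-m}+M^3p^{-\alpha})\,(r/p)^{-\alpha(m-4)/(m-1)}.
\]
As $\alpha(m-4)>m-1$, it follows that
$\sum_{|r|\ge2p}|\E W_0W_r|\le Cp\,(M^{4-m}+M^3p^{-\alpha})\le C\varepsilon$. This
proves (\ref{two}), hence (\ref{main}).

\paragraph{Choice of $M$ and $p$.} For $M=n^{(2\alpha-1)/(2(m+1+\alpha m))}$ one
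has
\[
\sqrt n\,M^{2-m}=n^bM^2/\sqrt n=nM^3n^{-\alpha b}=n^{-\rho_0}.
\]
Take $p=\lceil n^{b+\rho_0-\rho}\rceil\ge n^b$. The last three terms of
$\varepsilon$ are then $O(n^{-\rho})$. So is the first, because
$(s-\frac12)(b+\rho_0-\rho)\ge\rho$. This proves (\ref{rate}). In particular
$Z_n(g)\law\mathcal N(0,\Gamma(g,g))$ for every cosine polynomial $g$, and
Lemma \ref{l2} gives the convergence in $\Hd$.\qed

\section{Appendix: two useful lemmas}\label{s5}
The first lemma is a decomposition in the sense of Gordin (1969), obtained from
the resolvent as in Kipnis and Varadhan (1986). The closest argument we know is
that of Liverani (1996), who treats bounded $Y$ and assumes that
$\sum_k\E(Y\circ T^k\mid\F)$ converges absolutely almost everywhere; Barrera (2013)
announced an extension to $\LL^2$. Our hypothesis controls this series only on
$\{Y\ne0\}$, and ergodicity does the rest. Gordin and Peligrad (2011) obtain a
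martingale approximation under a stronger projective condition. Durieu and
Voln\'y (2008) show that $H$ need not be integrable.

\begin{lem}\label{l3}
Let $T$ be an ergodic invertible probability preserving map, and let
$\F\subset T^{-1}\F$ be a $\sigma$-algebra. Let $Y\in\LL^2(\F)$ be such that
$\Lambda=\sum_{k\ge0}Y\,\E(Y\circ T^k\mid\F)$ converges in $\LL^1$, and put
$\sigma^2=\E(2\Lambda-Y^2)$. Then
\[
Y=D+H-H\circ T,
\]
where $H$ is finite and $\F$-measurable, $D\in\LL^2(T^{-1}\F)$, $\E(D\mid\F)=0$
and $\E D^2=\sigma^2$.
\end{lem}
\begin{proof}
We may assume that $Y$ is not almost surely $0$. For $u\in\LL^2(\F)$ put
$Qu=\E(u\circ T\mid\F)$ and $\Delta u=u\circ T-Qu$, so that
$\|\Delta u\|_2^2=\|u\|_2^2-\|Qu\|_2^2$. For $0<r<1$ let
$h_r=\sum_{k\ge0}r^kQ^kY$. Then $h_r-Y=rQh_r$, and $Yh_r\to\Lambda$ in $\LL^1$ as
$r\to1$ by Abel's theorem. Consequently
\[
\|\Delta h_r\|_2^2+(1-r^2)\|Qh_r\|_2^2=\|h_r\|_2^2-\|h_r-Y\|_2^2
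=\E(2Yh_r-Y^2)\longrightarrow\sigma^2 .
\]
Thus $(1-r)Qh_r\to0$ in $\LL^2$, and along some sequence $r_i\to1$ the variables
$\Delta h_{r_i}$ have a weak limit $D\in\LL^2(T^{-1}\F)$, with $\E(D\mid\F)=0$ and
$\E D^2\le\sigma^2$. Weak and norm closures of a convex set coincide, so there
are convex combinations $u_n$ of $(h_{r_i})_{i\ge n}$ with $\Delta u_n\to D$ in
$\LL^2$. Since $h_r\circ T-h_r=\Delta h_r-Y+(1-r)Qh_r$, we have, after passing to
a subsequence,
\[
u_n\circ T-u_n\to D-Y\quad\mbox{and}\quad Yu_n\to\Lambda\qquad
\mbox{almost surely.}
\]
Consider the set where $u_n$ has a finite limit. Up to null sets, it is invariant
by the first relation and contains $\{Y\ne0\}$ by the second. By ergodicity it has
probability $1$. The limit $H$ satisfies $H\circ T-H=D-Y$ and $YH=\Lambda$.

It remains to show that $\E D^2\ge\sigma^2$. Put $G=H-Y$, so that
$H\circ T=G+D$. For $c>0$,
\[
(G+D)^2\wedge c\le G^2\wedge c+2GD\,\mathbf 1_{\{G^2<c\}}+D^2 .
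\]
The middle term on the right is centered, hence
$\E(H^2\wedge c-G^2\wedge c)\le\E D^2$. The integrand is dominated by
$|H^2-G^2|$, and $H^2-G^2=2\Lambda-Y^2$ is integrable. Let $c\to\infty$.
\end{proof}

The second lemma is Lindeberg's telescoping sum, with the derivatives evaluated
at earlier times. It requires neither stationarity nor a dependence condition.

\begin{lem}\label{l4}
Let $n,p\ge1$, and let $\xi_j$, $-4p<j\le n$, be random variables with
$|\xi_j|\le\delta$. Suppose that $\E(\sum_{j\in I}\xi_j)^2\le C_0\,p/n$ for every
interval $I$ of at most $4p$ indices. For $\tau\ge0$ and $\phi$ as in
Theorem \ref{t3}, put
\[
S_j=\sum_{-4p<i\le j}\xi_i,\qquad V_j=\xi_j^2+2\xi_j(S_{j-1}-S_{j-2p}),\qquad
\phi_j(x)=\E\phi\big(x+\tau\sqrt{1-j/n}\,N\big).
\]
Then, with an implied constant depending only on $C_0$, $\tau$ and $\phi$,
\[
\E\phi(S_n)-\E\phi(\tau N)=\sum_{j=1}^n\E\Big[\xi_j\phi_j'(S_{j-2p})+
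\frac12\Big(V_j-\frac{\tau^2}n\Big)\phi_j''(S_{j-4p})\Big]
+O\big(p\delta+n^{-1/2}\big).
\]
\end{lem}
\begin{proof}
The derivatives of $\phi_j$ obey the same bounds as those of $\phi$. Fix $j$, and
let $B=S_{j-1}-S_{j-2p}$ and $B'=S_{j-2p}-S_{j-4p}$. Taylor's formula gives
\[
\phi_j'(S_{j-2p}+y)=\phi_j'(S_{j-2p})+y\,\phi_j''(S_{j-4p})+O(y^2+|yB'|).
\]
Integrating in $y$ from $B$ to $B+\xi_j$, we obtain
\[
\phi_j(S_j)-\phi_j(S_{j-1})=\xi_j\phi_j'(S_{j-2p})+\tfrac12V_j\,\phi_j''(S_{j-4p})
+O\big(\delta\,(\xi_j^2+B^2+B'^2)\big),
\]
and the remainder has expectation $O(\delta p/n)$. Next,
$\phi_{j-1}(x)=\E\phi_j(x+\tau N/\sqrt n)$ and $|S_{j-1}-S_{j-4p}|\le4p\delta$, so
\[
\phi_{j-1}(S_{j-1})-\phi_j(S_{j-1})=\frac{\tau^2}{2n}\,\phi_j''(S_{j-4p})
+O\big(n^{-3/2}+\delta p/n\big).
\]
Subtract this from the previous identity, sum over $j$ and take expectations. The
left side telescopes to $\E\phi(S_n)-\E\phi_0(S_0)$. Finally
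$\phi_0(S_0)=\E\phi(\tau N)+O(p\delta)$, because $|S_0|\le4p\delta$.
\end{proof}

\end{document}
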